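\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}

\begin{document}

\title[Additively closed systems of sets of lengths]{Additively closed systems of sets of lengths: \\ a short proof via cross numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a Krull monoid $H$ with prime divisors in all classes. Geroldinger and Schmid determined the class groups for which the sumset of any two sets of lengths of $H$ is again a set of lengths of $H$. We give a short and elementary proof of their theorem. It compares cross numbers in shortest and longest factorizations, and it needs neither the structure theorem for sets of lengths nor the theory of minimal distances.
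\end{abstract}

\maketitle

\section{Introduction and Main Result}

Let $H$ be a Krull monoid. The set of lengths $\mathsf L(a)$ of a non-unit $a \in H$ consists of all $t$ such that $a$ is a product of $t$ irreducible elements, and units are assigned the set $\{0\}$. The system $\mathcal L(H)$ of all these sets is called \emph{additively closed} if, together with $L$ and $L'$, it contains $L+L' = \{l+l' \mid l \in L,\, l' \in L'\}$. The inclusion $\mathsf L(a)+\mathsf L(b) \subset \mathsf L(ab)$ always holds, but it may be strict, and for finite class groups additive closure is rare. Baeth and Geroldinger \cite[Proposition 6.14]{BG} settled the cyclic case. The complete answer, which we reprove here, is due to Geroldinger and Schmid \cite{GS}.

\begin{theorem} \label{main}
For a Krull monoid $H$ with class group $G$ and with a prime divisor in every class, $\mathcal L(H)$ is additively closed precisely in the following cases.
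\begin{enumerate}
\item[(a)] $G$ is cyclic and $|G| \le 4$.
\item[(b)] $G \cong C_2^r$ with $r \le 3$.
\item[(c)] $G \cong C_3^r$ with $r \le 2$.
\item[(d)] $G$ is infinite.
\end{enumerate}
\end{theorem}

The hard part is to exclude all other finite groups. In \cite{GS} this rests on the structure theory of sets of lengths \cite[Chapter 4]{GHK}, on the results of Geroldinger and Zhong \cite{GZ} and of Schmid \cite{Sc} about the set of minimal distances, on the cyclic case, and on an inverse zero-sum theorem for $C_5^2$. Elementary $2$-groups take six further lemmas.

None of this is used below. We exclude every group by the same limit argument (Proposition \ref{limit}). One lemma (Lemma \ref{key}) replaces the theory of minimal distances, cyclic groups and $C_5^2$ become part of the generic case, and elementary $2$-groups come down to two identities. We quote only the transfer to zero-sum sequences and the Davenport constant of $C_p^r$. In particular, we also prove the known facts behind the positive cases (Propositions \ref{infinite} and \ref{small}), most of which \cite{GS} takes from the literature.

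Several ideas come from earlier work. The sumsets that we test are those of \cite{GS}. Zhong \cite{Zh2} combined large distances, elasticities, and cross numbers in his work on the characterization of class groups (see also \cite[Section 2]{Zh3}), and the generic case could be derived from his results as well. Further credits accompany the individual steps. Section \ref{context} contains the reduction to zero-sum sequences and the infinite case, and Section \ref{proof} treats finite groups.

\section{Context and preliminaries} \label{context}

Our notation follows \cite{GHK}. Intervals $[a,b]$ are intervals of integers, $jL$ is the $j$-fold sumset of $L \subset \Z$ (with $0L=\{0\}$), and $C_n$ is a cyclic group with $n$ elements.

Let $G$ be an additive abelian group and $G_0 \subset G$. A \emph{sequence} over $G_0$ is an element $S = g_1 \cdots g_l$ of the free abelian monoid on $G_0$. We write $|S|=l$ for its number of terms, $\sigma(S)$ for their sum, $\supp(S)$ for the set of its terms, $\mathsf v_g(S)$ for the multiplicity of $g$, and $-S = (-g_1) \cdots (-g_l)$. The sequences with sum zero form a monoid $\mathcal B(G_0)$. Its irreducible elements, the \emph{atoms over} $G_0$, are the minimal nonempty zero-sum sequences. We put $\mathcal L(G) = \mathcal L(\mathcal B(G))$. Since $\mathsf L(0^yA) = y + \mathsf L(A)$, this system is stable under shifts by $y \in \N_0$.

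\begin{proposition}[{\cite[Theorem 3.4.10]{GHK}}] \label{transfer}
If $H$ and $G$ are as in Theorem \ref{main}, then $\mathcal L(H) = \mathcal L(G)$.
\end{proposition}

The next result is due to Kainrath \cite{Ka}, as is the construction used in its proof. We need not control the number of factorizations, so the verification is brief.

\begin{proposition} \label{infinite}
If $G$ is infinite, then $\mathcal L(G)$ consists of $\{0\}$, $\{1\}$, and all finite nonempty sets $L \subset \N_{\ge 2}$. In particular, it is additively closed.
\end{proposition}

\begin{proof}
We have to realize $L$, and by shifting we may assume that $2 \in L$. Let $F$ be a prime field and $\Omega = \prod_{l \in L}[1,l]$. Let $\mathcal C \subset F^{\Omega}$ be the space of functions of the form $x \mapsto \sum_{l \in L} f_l(x_l)$, and let $g_x \in F^{\Omega}/\mathcal C$ be the class of the indicator function of $\{x\}$. Call a nonempty set $Y \subset \Omega$ a \emph{block} if $\sum_{x \in Y} g_x = 0$, that is, if its indicator function lies in $\mathcal C$. The factorizations of $A = \prod_{x \in \Omega} g_x$ come from the partitions of $\Omega$ into minimal blocks.

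Let $Y_1, \ldots, Y_t$ be a partition into $t \ge 3$ blocks, and let $c \colon \Omega \to F^t$ send $Y_i$ to the $i$-th unit vector. We claim that $c$ depends on one coordinate only. We have $c(x) = \sum_l c_l(x_l)$, so otherwise $c(\Omega) = P+Q$ with $|P|, |Q| \ge 2$. For distinct $p,p' \in P$ and any $q \in Q$, the unit vectors $p+q$ and $p'+q$ belong to the two nonzero coordinates of $p-p'$. Hence $p+Q = p'+Q$ consists of these two vectors. It follows that $t = |P+Q| = 2$, a contradiction.

For each $l \in L$, the $l$ slices $\{x \mid x_l = i\}$ are blocks. By the claim this partition cannot be refined, and every partition into at least three minimal blocks is of this kind. Thus $\mathsf L(A) = L$.

It remains to map the group generated by the $g_x$ to $G$ so that nonzero subsums of $A$ stay nonzero. If the orders in $G$ are bounded, then $G$ contains an infinite $\mathbb F_p$-vector space for some $p$, and we take $F = \mathbb F_p$. Otherwise we take $F = \mathbb Q$ and a linear form that maps all nonzero subsums to nonzero integers. We follow it by $m \mapsto mg$, where $g \in G$ has infinite or sufficiently large order.
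\end{proof}

\section{Proof of Theorem \ref{main}} \label{proof}

From now on $G = C_{n_1} \oplus \ldots \oplus C_{n_r}$ with $1 < n_1 \mid \ldots \mid n_r = n$. For $A \in \mathcal B(G)$ we abbreviate $\mu(A) = \max \mathsf L(A)$.

\smallskip
\noindent
{\bf Davenport constant.} There are finitely many atoms over $G$, and $D$ denotes the largest number of terms of an atom. We use that $D=4$ for $C_4$ and that $D = r(p-1)+1$ for $C_p^r$, $p$ prime \cite{Ol}. Every atom other than $0$ has between $2$ and $D$ terms, so $2 \max L \le D \min L$ for all $L \in \mathcal L(G)$.

\smallskip
\noindent
{\bf Cross numbers.} The cross number of $S = g_1 \cdots g_l$ is $\mathsf k(S) = \sum_{i=1}^l 1/\ord(g_i)$. It is additive on products, and every atom has cross number at least $2/n$.

\begin{proposition} \label{limit}
Suppose that $\mathcal L(G)$ is additively closed, and let $L, L' \in \mathcal L(G)$ with $\min L = 2$ and $\max L = d$. Then there are atoms $V$ and $W$ with
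\[
2\,\mathsf k(W) \ge d\,\mathsf k(V)
\]
and with the following property. For every $m \in \N$ there are $j \in \N$ and $A \in \mathcal B(G)$ such that $\mathsf L(A) = L'+jL$, a shortest factorization of $A$ contains $W$ at least $m$ times, and a longest one contains $V$ at least $m$ times.
\end{proposition}

\begin{proof}
For each $j$ choose a sequence with set of lengths $L'+jL$, together with a shortest and a longest factorization. Let the atom $X$ occur $\alpha_j(X)$ times in the former and $\beta_j(X)$ times in the latter. Along a subsequence, all the bounded quotients $\alpha_j(X)/j$ and $\beta_j(X)/j$ converge, say to $\alpha(X)$ and $\beta(X)$. Then
\[
\sum_X \alpha(X) = 2, \qquad \sum_X \beta(X) = d, \qquad \sum_X \alpha(X)\mathsf k(X) = \sum_X \beta(X)\mathsf k(X).
\]
Take $W$ of largest cross number subject to $\alpha(W)>0$, and $V$ of smallest cross number subject to $\beta(V)>0$.
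\end{proof}

For each group not listed in Theorem \ref{main} we choose $L$ so that the gaps of $L'+jL$ are incompatible with the presence of $V$ and $W$. Except for elementary $2$-groups, $L' = \{0\}$. In the generic case the inequality gives $\mathsf k(W)>1$, whereas the gaps force $\mathsf k(W)=1$. After two standard lemmas we treat the small groups for which closure holds, then the special groups, and finally the generic case.

\begin{lemma} \label{examples}~
\begin{enumerate}
\item If $a_i \in [1,n_i-1]$ for all $i \in [1,r]$, then $\mathcal L(G)$ contains
\[
\Big\{ 1+\sum_{i=1}^r a_i \Big\} \cup \Big\{ 2 + \sum_{i \in I}(2a_i-n_i) \Bigm| I \subset \{ i \mid 2a_i \ge n_i \} \Big\}.
\]
In particular, $\{2,d_0\} \in \mathcal L(G)$ for $d_0 = 1+\sum_{i=1}^r \lfloor n_i/2 \rfloor$.
\item If $n \ge 5$, then $\{2,n-1\} \in \mathcal L(G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Let $e_i$ generate the $i$-th summand of $G$, let $e_0 = -\sum_{i=1}^r a_ie_i$, and let $U = e_0e_1^{a_1} \cdots e_r^{a_r}$. Consider a factorization of $U(-U)$, regarding $e_0$ and $-e_0$ as two marked terms. If they lie in the same atom, then all atoms have two terms, and there are $1+\sum a_i$ of them. Otherwise the atom $X$ containing $e_0$ uses, for each $i$, either $e_i^{a_i}$ or $(-e_i)^{n_i-a_i}$. The second option is available exactly when $2a_i \ge n_i$. The remaining terms force the atom containing $-e_0$ to be $-X$. The first option then leaves nothing over, and the second leaves $2a_i-n_i$ atoms $e_i(-e_i)$.

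2. Let $\ord(g)=n$. In a factorization of $g^n(-g)^{n-2}(-2g)$, the atom containing $-2g$ is $(-2g)(-g)^{n-2}$ or $(-2g)g^2$. The resulting lengths are $2$ and $n-1$.
\end{proof}

\begin{lemma} \label{remove}
Let $B \in \mathcal B(G)$, let $\ell \ge 2$, and let $X$ be an atom with $|X| \le \ell$. Then $\mu(B) \ge \mu(BX) - (\ell-1)$.
\end{lemma}

\begin{proof}
In a longest factorization of $BX$, some $t \le \ell$ factors have a product of the form $XC$. Then $\mu(B) \ge \mu(BX)-t+\mu(C)$. Either $\mu(C) \ge 1$, or $C=1$ and $t=1$.
\end{proof}

The systems in the next proposition are known explicitly; see \cite[Theorem 7.3.2]{GHK}, and \cite{GS} for $C_3^2$. We handle the five groups together, by an exchange of terms of the kind applied to elementary $2$-groups in \cite{GS}.

\begin{proposition} \label{small}
If $G$ is one of $C_3$, $C_2^2$, $C_4$, $C_2^3$, $C_3^2$, then $\mathcal L(G)$ is additively closed.
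\end{proposition}

\begin{proof}
The values of $D$ are $3,3,4,4,5$. Call an atom $X$ \emph{long} if $|X| \ge 4$, and let $G_X$ be the set of nonzero elements that are not a sum of two terms of $X$.

If $D=4$, a long atom $X$ is $g^4$ with $\ord(g)=4$, or it consists of a basis of $C_2^3$ and its sum. So $G_X = \supp(X(-X))$. The atoms over $G_X \cup \{0\}$ are $0$, $X$, $-X$, and the $x(-x)$ with $x \mid X$. Factorizations differ only by trading copies of $X(-X)$ for four atoms each. Hence the sets of lengths over $G_X \cup \{0\}$ are exactly the sets $y+j\{2,4\}$ with $y,j \in \N_0$.

If $D=5$, a long atom $X$ has a repeated term $g$. Indeed, it would otherwise have the form $uv(\pm(u+v))(\pm(u-v))$ for a basis $(u,v)$, and this has nonzero sum. Modulo $\langle g \rangle$, the sequence $Xg^{-2}$ is an atom, so it consists of two terms from opposite cosets or of three terms from one coset. As its sum is $g$, there is a basis $(g,h)$ with
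\[
X = g^2h(g-h), \ \ G_X = \{\pm h, \pm(g-h)\}, \qquad \text{or} \qquad X = g^2h^2(g+h), \ \ G_X = \{g,h,-g-h\}.
\]
In both cases there is no long atom over $G_X$.

\smallskip
\noindent
STEP 1: \emph{If $\mathsf L(A)$ is not an interval, then $D=4$ and $\supp(A) \subset G_X \cup \{0\}$ for a long atom $X$.}

Choose $a \in \mathsf L(A)$ with $a+1 \notin \mathsf L(A)$ and $\mu(A) \ge a+2$. Among the factorizations of length $a$, let $z = X_1 \cdots X_a$ maximize $\sum |X_i|^2$. By Lemma \ref{remove}, the three conditions on $(A,a)$ pass to $(AX_i^{-1},a-1)$ if $|X_i| \le 3$. So the product of the long factors of $z$ has more than one length. In particular, there are at least two long factors. Let $X$ be one with the fewest terms.

Suppose that $X = TT'$ with $|T|=2$ and that $s = \sigma(T)$ occurs in another factor $Y$. Then $XY = (sT')Y'$ with $Y' = Ys^{-1}T$. Here $sT'$ is an atom, and $Y'$ is a product of one or two atoms, because each of them needs a term of $T$. If $Y$ is long, then the first alternative contradicts the choice of $z$, and the second gives $a+1 \in \mathsf L(A)$. Thus all other long factors are atoms over $G_X$.

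It follows that $D=4$ and that all long factors equal $X$ or $-X$. Their product has more than one length, so $z$ contains $X$ and $-X$ as separate factors. If $A$ had a term $s \notin G_X \cup \{0\}$, it would lie in a third factor $Y$, and in the above notation
\[
X(-X)Y = (-X) \cdot sT' \cdot Y' = s(-T) \cdot T'(-T') \cdot Y'.
\]
One of the last two expressions splits into four atoms. So $a+1 \in \mathsf L(A)$, a contradiction.

\smallskip
\noindent
STEP 2: \emph{If $\ell = b-a \ge 2$ and $2b<Da$, then $[a,b] \in \mathcal L(G)$.}

Consider triples $(B,a_0,b_0)$ with $0 \nmid B$, with $a_0,b_0 \in \mathsf L(B)$, and with $D(a_0-1) < |B| \le 2b_0+1$. Counting terms shows that $a_0 = \min \mathsf L(B)$ and $b_0 = \mu(B)$. If $X$ is an atom with $D$ terms, then $(BX(-X),a_0+2,b_0+D)$ is again such a triple. We iterate this, starting from
\begin{itemize}
\item $(1,0,0)$ if $D=3$;
\item $(sT',1,1)$ and $(sT'(-X),2,3)$ if $D=4$, where $X=TT'$, $|T|=2$, and $s=\sigma(T)$;
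\item $(1,0,0)$, $(U_3(-U_3),2,4)$, and $(U_1U_2U_3,3,7)$ if $D=5$, where $(g,h)$ is a basis and
\[
U_1 = g^2h^2(g+h), \quad U_2 = (-g)^2(-g-h)^2(g-h), \quad U_3 = (-h)^2(g+h)(h-g).
\]
\end{itemize}
By Step 1 all resulting sets of lengths are intervals (for $D=4$, note that the atom $sT'$ has three terms). Among them is $[a_0,a_0+\ell]$, where $a_0$ equals $2\ell$, $\ell+1$, or $\lceil 2\ell/3 \rceil$, respectively. Since $(D-2)a>2\ell$, we have $a \ge a_0$, and we shift.

\smallskip
Now let $L = \mathsf L(A)$ and $L' = \mathsf L(A')$. If one of them is a singleton, then $L+L'$ is a shift of the other. If neither is an interval, then $D=4$ and $L+L' = y+j\{2,4\} \in \mathcal L(G)$. In the remaining case, Step 1 shows that $L+L'$ is an interval $[a,b]$, and we have $b-a \ge 2$ and $2b \le Da$. If $2b<Da$, then Step 2 applies. If $2b=Da$, then no set of lengths contains $[a,b]$ properly, so $[a,b] = \mathsf L(AA')$.
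\end{proof}

The two contradictions in the next proof are those reached in \cite{GS} for $C_5^2$ and for $C_3^r$.

\begin{proposition} \label{special}
If $G = C_2 \oplus C_4$, or if $G = C_3^r$ with $r \ge 3$, then $\mathcal L(G)$ is not additively closed.
\end{proposition}

\begin{proof}
We assume the contrary and apply Proposition \ref{limit} with $m=3$.

For $C_2 \oplus C_4$ take $L = \{2,4,5\}$, which is Lemma \ref{examples} with $(a_1,a_2) = (1,3)$. Then $\mathsf k(W) \ge 5/4$. The elements of order $4$ are those outside a subgroup $G' \cong C_2^2$ of index two, so $W$ has an even number of such terms. Write $W = T_1 \cdots T_t$, where each $T_i$ consists of one term of order $2$ or of two terms of order $4$. Then $t = 2\mathsf k(W) > 2$, and $\sigma(T_1) \cdots \sigma(T_t)$ is an atom over $G'$. Hence $t=3$ and each $\sigma(T_i)$ has order $2$. So $W^2 = T_1^2T_2^2T_3^2$ is a product of three atoms. This gives $\min(jL)+1 \in jL$, although $3 \notin L$.

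For $C_3^r$ take $L = [2,r+2] \cup \{2r+1\}$, which is Lemma \ref{examples} with all $a_i=2$. Since $\mathsf k(W) \le D/3 = (2r+1)/3$, we get $\mathsf k(V) \le 2/3$, that is, $V = g(-g)$ for some $g \ne 0$. Now $V^3 = g^3 \cdot (-g)^3$ gives $\max(jL)-1 \in jL$, although $2r \notin L$.
\end{proof}

For elementary $2$-groups we look only at the top of the set of lengths. The concluding count of residue classes is taken from \cite{GS}.

\begin{proposition} \label{two}
If $G = C_2^r$ with $r \ge 4$, then $\mathcal L(G)$ is not additively closed.
\end{proposition}

\begin{proof}
Assume the contrary. Lemma \ref{examples}, applied to $G$ and to $C_2^{r-1}$, allows us to take $L = \{2,r+1\}$ and $L' = \{2,r\}+\{2,r\}$ in Proposition \ref{limit}. As $\mathsf k(V) \ge 1$, we obtain an atom $W$ with $r+1$ terms and a sequence $A$ with $W^3 \mid A$ and $\mathsf L(A) = L'+jL$. The two largest lengths of $A$ differ by $r-2$.

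Call an atom \emph{short} if it has at most $r-1$ terms. Suppose that a product $Q$ of $t$ short atoms divides $A$. Then $\mu(AQ^{-1})+t = \mu(A)$. Indeed, the left side lies in $\mathsf L(A)$, and by Lemma \ref{remove} and induction on $t$ it is at least $\mu(A)-(r-3)$. Consequently $\mu(A)-t+\mathsf L(Q) \subset \mathsf L(A)$, and so
\begin{equation} \label{gap}
t-u \notin [1,r-3] \qquad \text{for all } u \in \mathsf L(Q).
\end{equation}

Any $r$ terms of $W$ form a basis of $G$. Call a term $g$ of $A$ \emph{extra} if $g \notin \supp(W) \cup \{0\}$. Exactly two subsequences $S, S'$ of $W$ then have sum $g$. They satisfy $W = SS'$, say with $2 \le |S| \le |S'| \le r-1$. Both $gS$ and $gS'$ are atoms, and $gS$ is short because $\lfloor (r+3)/2 \rfloor \le r-1$. In the identity
\[
(gS) \cdot (S')^2 = (gS') \cdot W,
\]
the left side is a product of $1+|S'|$ short atoms and the right side is a product of two atoms. So \eqref{gap} yields $|S'| = r-1$ and $|S|=2$. Suppose that $A$ has a second extra term $h$, possibly equal to $g$, with corresponding decomposition $W = TT'$. Then
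\[
(gS) \cdot (hT) \cdot (S')^2 = (gS') \cdot (hT') \cdot T^2
\]
divides $ghW^3$ and hence $A$. It is a product of $r+1$ short atoms and also of four atoms, contrary to \eqref{gap}. Thus $A$ has at most one extra term.

The atoms over $\supp(W) \cup \{0\}$ are $0$, $W$, and the $e^2$ with $e \mid W$. Factorizations over this set differ only by trading copies of $W^2$ for $r+1$ atoms each, which preserves the length modulo $r-1$. If there is an extra term $g$, then the atom containing it is $gS$ or $gS'$. So $\mathsf L(A)$ meets at most two residue classes modulo $r-1$. But $L' = \{4,r+2,2r\}$ meets three.
\end{proof}

The generic case rests on the following lemma. It is a variant of Zhong's bound \cite[Proposition 3.7]{Zh1} for minimal distances of sets with large cross numbers, which refines the main estimate of \cite{GZ}. Atoms of small support are obtained one prime at a time already in \cite{GZ}, and a cancellation property related to {\bf A2} appears in \cite[Lemma 3.2]{Zh3}. The proof is short because {\bf A2} moves the problem into a finite group, where it suffices to consider generators.

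\begin{lemma} \label{key}
Let $G_0 \subset G$, and let $d > \max\{r+1, \lceil n/2 \rceil\}$ be an integer. Suppose that every atom over $G_0$ has cross number at least $1$, and that distinct lengths of any $B \in \mathcal B(G_0)$ differ by at least $d-2$. Then every atom over $G_0$ has cross number $1$.
\end{lemma}

\begin{proof}
Call an atom over $G_0$ \emph{good} if its cross number is $1$. For example, the atoms $P_g = g^{\ord(g)}$ with $g \in G_0$ are good. Let $N$ be the monoid generated by the good atoms. We prove that $N = \mathcal B(G_0)$ by induction on $|G_0|$, the empty set being trivial.

\smallskip
\noindent
{\bf A1.} \emph{If $C \in \mathcal B(G_0)$ divides a product $Q$ of $t<d$ good atoms, then $C \in N$.}

We may assume that $t \ge 2$. Since $\mathsf k(Q) = t$, we have $\mathsf L(Q) \subset [2,t]$, and hence $\mathsf L(Q) = \{t\}$. So every factorization of $Q$ consists of good atoms, and every factorization of $C$ is part of one of them.

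\smallskip
\noindent
{\bf A2.} \emph{If $B \in \mathcal B(G_0)$, $g \in G_0$, and $BP_g \in N$, then $B \in N$.}

Write $BP_g$ as a product of good atoms, and choose a minimal subproduct divisible by $P_g$, say $X_1 \cdots X_t = P_gC$. It suffices to show that $C \in N$. If $g \nmid C$, this is the induction hypothesis. If $g \mid C$, then the subproduct contains more than $\ord(g)$ copies of $g$, while omitting any $X_i$ leaves fewer than $\ord(g)$. So $\mathsf v_g(X_i) \ge 2$ for all $i$, and $2(t-1) < \ord(g)$. Thus $t \le \lceil n/2 \rceil < d$, and {\bf A1} applies.

\smallskip
Consider the finite group $K$ and the surjective homomorphism $\varphi \colon \mathcal B(G_0) \to K$ given by
\[
K = \Big\{ (x_g) \in \prod_{g \in G_0} \langle g \rangle \Bigm| \sum_{g \in G_0} x_g = 0 \Big\}, \qquad \varphi(B) = \big( \mathsf v_g(B)\,g \big)_{g \in G_0}.
\]
Sequences with the same image agree up to factors $P_g$. By {\bf A2} it therefore suffices to show that $\varphi(N) = K$. An element of $K$ with at most $r+1$ nonzero coordinates has a preimage dividing a product of at most $r+1$ atoms $P_g$. By {\bf A1} it lies in $\varphi(N)$.

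It remains to write every $x \in K$ as a sum of such elements. We may assume that the order of $x$ is a power of a prime $p$. The coordinates of $x$ generate a $p$-subgroup $G'$ of $G$, which has rank at most $r$. Selecting among them a basis of $G'/pG'$, we find $E \subset G_0$ with $|E| \le r$ and $G' = \langle x_h \mid h \in E \rangle$. For each $g \in G_0 \setminus E$, there is thus an element of $K$ that is supported on $E \cup \{g\}$ and has $g$-coordinate $x_g$. Subtracting all of these from $x$ leaves an element supported on $E$.
\end{proof}

\begin{proposition} \label{generic}
If $n \ge 4$ and $G$ is neither $C_4$ nor $C_2 \oplus C_4$, then $\mathcal L(G)$ is not additively closed.
\end{proposition}

\begin{proof}
The number $d_0$ of Lemma \ref{examples} satisfies $d_0 \ge r + \lfloor n/2 \rfloor \ge r+2$. If $d_0>n$, put $d = d_0$. Otherwise put $d = n-1$. In the latter case $n \ge 5$, as the two exceptions are excluded. Moreover $r \le n-3$, because $d_0 = 2r+1$ for $n=5$ and $d_0 \ge r+3$ for $n \ge 6$. In both cases
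\[
L = \{2,d\} \in \mathcal L(G) \qquad \text{and} \qquad d > \max\{r+1, \lceil n/2 \rceil\}.
\]

Assume that $\mathcal L(G)$ is additively closed, and take $V$ and $W$ from Proposition \ref{limit}. A zero-sum sequence over $\supp(V)$ or over $\supp(W)$ divides some $A$ with $\mathsf L(A) = jL$, so its lengths are congruent modulo $d-2$. Let $X$ be an atom over one of these two sets. Then $X^n$ is a product of $n\mathsf k(X)$ atoms of the form $g^{\ord(g)}$, so $d-2$ divides $n-n\mathsf k(X)$. Since $n\mathsf k(X) \ge 2$, we conclude that
\begin{equation} \label{three}
\mathsf k(X)<1 \quad \text{implies} \quad d = n-1 \ \text{ and } \ n\mathsf k(X) = 3.
\end{equation}
Applied to $V$, this shows that $\mathsf k(W) \ge d/2$ or $\mathsf k(W) \ge 3(n-1)/(2n)$. Hence $\mathsf k(W)>1$.

By Lemma \ref{key}, some atom $X$ over $\supp(W)$ must then have $\mathsf k(X)<1$, and so $n\mathsf k(X) = 3$. For an atom with two terms, $n\mathsf k(X)$ is even. Thus $X$ has three terms, all of order $n$. They are not distinct, since otherwise $X$ would be a proper divisor of $W$. Hence $X = g^2(-2g)$, and $n$ is odd because $\ord(-2g) = n$. But then $X' = g(-2g)^{(n+1)/2}$ is an atom over $\supp(W)$ with $3 < n\mathsf k(X') = (n+3)/2 < n$, contrary to \eqref{three}.
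\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{transfer} we may replace $\mathcal L(H)$ by $\mathcal L(G)$. If $|G| \le 2$, then $\mathcal B(G)$ is factorial and $\mathcal L(G) = \{\{y\} \mid y \in \N_0\}$ is additively closed. The other groups in (a)--(d) are covered by Propositions \ref{infinite} and \ref{small}. A group outside the list is $C_2^r$ with $r \ge 4$, or $C_3^r$ with $r \ge 3$, or a finite group of exponent at least $4$ other than $C_4$. These groups are excluded by Propositions \ref{special}, \ref{two}, and \ref{generic}.
\end{proof}

\end{document}
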